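\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of regularity for minimizers of\\
double phase functionals with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ragusa and Tachikawa proved that vector valued local minimizers of
\[
  \int \big(|Du|^{p(x)}+a(x)|Du|^{q(x)}\big)\,dx
\]
have H\"older continuous gradient when $a\in C^{0,\alpha}$, $p,q\in C^{0,\sigma}$
and $\sup q/p<1+\min\{\alpha,\sigma\}/n$. We give a short proof, which works
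under the weaker condition $q/p\le 1+\alpha/n$. We truncate the integrand at a
level $L$ and show that a minimizer of the truncated functional with small energy
also minimizes, in a slightly smaller ball, the functional truncated at $L/2$.
The only input from regularity theory is the Uhlenbeck type estimate for
integrands that do not depend on $x$.
\end{abstract}

\section{Introduction and main theorem}

This paper is concerned with the interior regularity of minimizers of
\begin{equation}\label{functional}
  \F(u,D):=\int_D f(x,|Du|)\,dx,\qquad f(x,t):=t^{p(x)}+a(x)t^{q(x)},
\end{equation}
where $u:\Omega\to\R^N$, $N\ge1$, and $D$ is a subset of a bounded domain
$\Omega\subset\R^n$, $n\ge2$.

The integrand combines two models of Zhikov \cite{Zh86,Zh95}, both of which have
nonstandard growth in the sense of Marcellini \cite{Ma89}. For the variable
exponent model $t^{p(x)}$, the H\"older continuity of the gradient is due to
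Coscia and Mingione \cite{CoM}. For the double phase model $t^p+a(x)t^q$ with
$a\in C^{0,\alpha}$, it was proved by Colombo and Mingione \cite{CM} when
$q/p<1+\alpha/n$. Baroni, Colombo and Mingione \cite{BCM} reached the case of
equality for scalar minimizers. The bound $1+\alpha/n$ cannot be increased
\cite{ELM}.

Ragusa and Tachikawa \cite{RT} treated \eqref{functional} in the vector valued
case. They freeze the exponents and apply the theory of \cite{CM} to the frozen
functional. To control the error they need a double phase Sobolev--Poincar\'e
inequality and higher integrability, both in the interior and up to the boundary.
They then prove Morrey estimates before turning to the gradient. In the scalar
case, H\"ast\"o and Ok \cite{HO} developed a general theory which includes
integrands of the form \eqref{functional}. It rests on higher integrability and on
Calder\'on--Zygmund estimates in generalized Orlicz spaces. Recent work on related
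vectorial problems, such as \cite{KO}, also goes through Gehring's lemma. Our aim
is a proof that needs none of these tools.

We assume that, for some $\alpha,\sigma\in(0,1]$ and some constants $p_0,q_0$,
\begin{gather}
  p,q\in C^{0,\sigma}(\Omega),\qquad 1<p_0\le p(x)\le q(x)\le q_0,\label{H1}\\
  a\in C^{0,\alpha}(\Omega),\qquad a(x)\ge0,\label{H2}\\
  \frac{q(x)}{p(x)}\le 1+\frac{\alpha}{n}\qquad\text{for all }x\in\Omega,\label{H3}
\end{gather}
and we put $\beta:=\min\{\alpha,\sigma\}$. As in \cite{RT}, H\"older continuity is
meant uniformly in $\Omega$ unless the subscript ``loc'' appears. In particular
$a$ is bounded, and the existence of $q_0$ is automatic. We also keep the notion
of minimizer used there.

\begin{defi}\label{def-min}
A map $u\in W^{1,1}(\Omega;\R^N)$ with $\F(u,\Omega)<\infty$ is a \emph{local
minimizer} of $\F$ if $\F(u,\supp\psi)\le\F(u+\psi,\supp\psi)$ whenever
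$\psi\in W^{1,1}(\Omega;\R^N)$ has compact support in $\Omega$ and
$|\psi|^{p(x)}+|D\psi|^{p(x)}$ is integrable.
\end{defi}

\begin{thm}\label{main}
Under \eqref{H1}--\eqref{H3}, every local minimizer of $\F$ belongs to
$C^{1,\gamma}_\loc(\Omega;\R^N)$, where $\gamma\in(0,1)$ depends only on
$n,N,p_0,q_0$ and $\beta$.
\end{thm}

This contains \cite[Theorem 1.2]{RT}, where \eqref{H3} is replaced by the stronger
condition $\sup_\Omega q/p<1+\beta/n$.

The idea of the proof is as follows. We replace $f$ by an integrand $f_L\le f$
which equals $f$ for $t\le L$ and has $p_0$-growth at infinity. On the ball with
center $y$ and radius $L^{-p(y)/n}$, condition \eqref{H3} makes $f_L$ a H\"older
perturbation of $f_L(y,\cdot)$, uniformly in $L$. The classical freezing argument
then shows that a minimizer $w$ of the truncated functional with energy at most
$\vep$ satisfies
\[
  f_L(y,|Dw(y)|)\le C\big(1+\vep L^{p(y)}\big).
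\]
For small $\vep$ and large $L$ this says that $|Dw|\le L/2$. Hence $w$ also solves
the Euler--Lagrange system of $f_{L/2}$, and we can repeat the argument. The
losses in the radius form a geometric series, so we descend from any level to a
fixed one. This gives estimates that do not depend on the initial truncation.

\begin{rem}[About the origin of the ingredients]
Approximation by truncated integrands of standard growth is a known device; see
\cite{BM} and \cite[Section 5]{DM21}. The relation $L^{p}=R^{-n}$ between gradient
size and radius is the threshold that appears in \cite{CM} and in conditions (A1)
and (VA1) of \cite{HO}, where the autonomous comparison integrand is also adapted
to this threshold. Estimates in which a gradient bound is used as a parameter and
then reabsorbed are central in \cite{DM23}. Proposition \ref{freezing} below is the
perturbation method of Campanato and Giaquinta--Giusti \cite{GG}. What we add is
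the descent through the truncation levels (Corollary \ref{halving}), which we have
not found in the literature on this problem.
\end{rem}

\section{Preliminary results}

The \emph{data} are $n,N,p_0,q_0,\alpha,\sigma$, $\sup a$, and the H\"older
seminorms of $p,q,a$. Positive constants $c,C,c_0,c_1,c_2$ depend only on the
data, and $\approx$ denotes comparability up to such constants. They never depend
on the truncation level $L$. We omit target spaces from the notation. For a map $U$
on a ball $B_r$ whose center is understood, we write
\[
  (U)_r:=\fint_{B_r}U\,dx,\qquad
  e(U,r):=\Big(\fint_{B_r}|U-(U)_r|^2dx\Big)^{1/2}.
\]

We begin with the autonomous case. Let
$\varphi\in C^1([0,\infty))\cap C^3((0,\infty))$ satisfy
$\varphi(0)=\varphi'(0)=0$ and, for all $t>0$,
\begin{equation}\label{phi}
  0<(p_0-1)\varphi'(t)\le t\varphi''(t)\le(q_0-1)\varphi'(t),\qquad
  t^2|\varphi'''(t)|\le\Lambda\varphi'(t).
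\end{equation}
For $z\in\R^{N\times n}$ put $A(z):=\varphi'(|z|)z/|z|$ and
$V(z):=(\varphi'(|z|)/|z|)^{1/2}z$, with $A(0)=V(0)=0$. Then
$p_0\varphi(|z|)\le|V(z)|^2\le q_0\varphi(|z|)$, and we have the standard algebraic
relations \cite[Lemma 3]{DE}
\begin{equation}\label{V1}
  (A(z)-A(\xi))\cdot(z-\xi)\approx|V(z)-V(\xi)|^2\approx
  \frac{\varphi'(|z|+|\xi|)}{|z|+|\xi|}\,|z-\xi|^2 .
\end{equation}
They imply
\begin{equation}\label{V2}
  \varphi(|z|)-\varphi(|\xi|)-A(\xi)\cdot(z-\xi)\ge c\,|V(z)-V(\xi)|^2 .
\end{equation}
Indeed, with $z_s=\xi+s(z-\xi)$, the left side equals
$\int_0^1(A(z_s)-A(\xi))\cdot(z_s-\xi)\,ds/s$, and
$|z_s|+|\xi|\approx|z|+|\xi|$ for $1/2\le s\le1$.

The one regularity theorem that we quote is the following extension of Uhlenbeck's
theorem \cite{Uh}, due to Diening, Stroffolini and Verde.

\begin{thm}[{\cite[Theorem 6.4]{DSV}}]\label{DSV}
Let $\varphi$ be as above. Suppose that $v$ has finite energy
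$\int_{B_r}\varphi(|Dv|)\,dx$ and minimizes it among maps with the same boundary
values. Then
\[
  e(V(Dv),\tau r)\le c_1\tau^\mu\,e(V(Dv),r)\qquad\text{for }0<\tau<1,
\]
where $c_1,\mu>0$ depend only on $n,N,p_0,q_0,\Lambda$.
\end{thm}

In \cite[Assumption 2.2]{DSV}, the bound on $\varphi'''$ is replaced by the weaker
requirement that $|\varphi''(t+s)-\varphi''(t)|\le C\varphi''(t)(|s|/t)^\theta$ for
$|s|<t/2$ and some $\theta>0$. This holds with $\theta=1$, because \eqref{phi}
gives $|(\log\varphi'')'(t)|\le\Lambda/((p_0-1)t)$.

Next we truncate $f$. Fix once and for all a smooth, concave, nondecreasing
function $m$ on $[0,\infty)$ such that $m(t)=t$ on $[0,1]$ and $m$ is constant on
$[2,\infty)$. For $L\ge1$ let $m_L(t):=Lm(t/L)$. Then $m_L(t)=t$ for $t\le L$, and
\begin{equation}\label{m}
  m_L\le2L,\qquad 0\le tm_L'\le m_L,\qquad t^2|m_L''|\le Cm_L .
\end{equation}
By concavity, $m_L(t)$ is nondecreasing in $L$. Writing a prime for $\partial_t$,
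we define $f_L$ by $f_L(x,0)=0$ and
\begin{equation}\label{fL}
  f_L'(x,t):=t^{p_0-1}\Big(p(x)\,m_L(t)^{p(x)-p_0}
  +a(x)q(x)\,m_L(t)^{q(x)-p_0}\Big).
\end{equation}

\begin{prop}\label{trunc}
Let $L\ge1$ and $x,y\in\Omega$.
\begin{itemize}
\item[\rm(i)] $f_L(x,t)=f(x,t)$ for $t\le L$, and $f_L$ increases to $f$ as
$L\to\infty$. Moreover $f_L(x,t)\ge t^{p_0}$ for $t\ge1$, and
$f_L'(x,t)\le CL^{q_0-p_0}t^{p_0-1}$ for $t\ge0$.
\item[\rm(ii)] The function $\varphi=f_L(y,\cdot)$ satisfies \eqref{phi}, with
$\Lambda$ depending only on $q_0$.
\item[\rm(iii)] If $|x-y|\le R:=L^{-p(y)/n}$, then for all $t\ge0$
\begin{equation}\label{osc}
  |f_L(x,t)-f_L(y,t)|\le c_0\Big(\frac{|x-y|}{R}\Big)^\beta\big(1+f_L(y,t)\big).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is read off from \eqref{fL}, since the exponents of $m_L$ lie in
$[0,q_0-p_0]$ and $m_L(t)\ge1$ for $t\ge1$.

For (ii), note that $\varphi'$ is a nonnegative combination of two functions of the
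form $h=t^{p_0-1}m_L^s$ with $0\le s\le q_0-p_0$. By \eqref{m},
\[
  \frac{th'}{h}=p_0-1+s\,\frac{tm_L'}{m_L}\in[p_0-1,q_0-1],\qquad
  t^2|h''|\le C(q_0)\,h .
\]

For (iii), put $\omega:=(|x-y|/R)^\beta\le1$. If $t\le1$, then $f_L=f$, and
$s\mapsto t^s$ is $1$-Lipschitz on $[1,\infty)$. Since $R\le1$, the left side of
\eqref{osc} is then at most $C\omega$. It remains to show that
\begin{equation}\label{osc'}
  |f_L'(x,t)-f_L'(y,t)|\le C\omega f_L'(y,t)\qquad\text{for }t\ge1,
\end{equation}
because integration from $1$ to $t$ then gives \eqref{osc}. Let
$\lambda:=m_L(t)\in[1,2L]$. We have
\[
  \Big|\log\frac{p(x)\lambda^{p(x)}}{p(y)\lambda^{p(y)}}\Big|
  \le|p(x)-p(y)|(1+\log\lambda)\le C\omega L^{-\sigma/n}(1+\log2L)\le C\omega,
\]
and likewise for $q$. Thus replacing $p(x),q(x)$ by $p(y),q(y)$ in \eqref{fL}
changes each term by a factor $1+O(\omega)$. The error in then replacing $a(x)$ by
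$a(y)$ is controlled by the first term of $f_L'(y,t)$, since
\[
  |a(x)-a(y)|\,\lambda^{q(y)}\le C\omega R^\alpha L^{q(y)-p(y)}\lambda^{p(y)}
  \le C\omega\,\lambda^{p(y)} .
\]
The last inequality is \eqref{H3}, which is used nowhere else. This proves
\eqref{osc'}.
\end{proof}

Put $\F_L(w,D):=\int_Df_L(x,|Dw|)\,dx$. Given a ball $B\subset\Omega$, we call
$w\in W^{1,p_0}(B)$ an \emph{$L$-minimizer in $B$} if it minimizes
$\F_L(\cdot,B)$ in $w+W^{1,p_0}_0(B)$. It is then an $L$-minimizer in every ball
contained in $B$. By Proposition \ref{trunc}, both $\F_L$ and its frozen versions
are convex functionals with standard $p_0$-growth. Hence they have minimizers for
all boundary data in $W^{1,p_0}(B)$, and $w$ is an $L$-minimizer in $B$ if and
only if
\begin{equation}\label{EL}
  \int_B f_L'(x,|Dw|)\frac{Dw}{|Dw|}\cdot D\psi\,dx=0
  \qquad\text{for all }\psi\in W^{1,p_0}_0(B).
\end{equation}

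\begin{prop}\label{freezing}
There are $\delta,\nu\in(0,1)$ and $c_2\ge1$, depending only on the data, with the
following property. Let $L\ge1$, $R=L^{-p(y)/n}$, and let $w$ be an $L$-minimizer
in $B_R=B_R(y)\subset\Omega$. Let $V$ be the map associated with
$\varphi:=f_L(y,\cdot)$. Then, for $0<r\le\delta R$,
\begin{equation}\label{est}
  \fint_{B_r}\varphi(|Dw|)\,dx+\Big(\frac Rr\Big)^{2\nu}e(V(Dw),r)^2
  \le c_2\big(1+L^{p(y)}\F_L(w,B_R)\big).
\end{equation}
The exponent $\nu$ depends only on $n,N,p_0,q_0,\beta$.
\end{prop}

\begin{proof}
All balls are centered at $y$. Write $U:=V(Dw)$, $e(r):=e(U,r)$ and
$M(r):=1+|(U)_r|$, so that
\begin{equation}\label{Me}
  \fint_{B_r}\big(1+\varphi(|Dw|)\big)dx\le1+\fint_{B_r}|U|^2dx
  \le\big(M(r)+e(r)\big)^2 .
\end{equation}
For $r\le R$, let $v$ minimize $\int_{B_r}\varphi(|Dv|)\,dx$ in
$w+W_0^{1,p_0}(B_r)$. The Euler--Lagrange system of $v$ gives
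$\int_{B_r}A(Dv)\cdot(Dw-Dv)\,dx=0$. Using in turn \eqref{V2}, the minimality of
$w$, and \eqref{osc} together with the minimality of $v$, we get
\begin{align*}
  c\fint_{B_r}|U-V(Dv)|^2dx
  &\le\fint_{B_r}\big[\varphi(|Dw|)-\varphi(|Dv|)\big]dx\\
  &\le\fint_{B_r}\big[\varphi(|Dw|)-f_L(x,|Dw|)\big]dx\\
  &\qquad+\fint_{B_r}\big[f_L(x,|Dv|)-\varphi(|Dv|)\big]dx\\
  &\le2c_0\Big(\frac rR\Big)^\beta\fint_{B_r}\big(1+\varphi(|Dw|)\big)dx .
\end{align*}
Fix $\tau\in(0,1)$ with $c_1\tau^\mu\le1/2$. The last estimate, \eqref{Me},
Theorem \ref{DSV} and the triangle inequality yield
\[
  e(\tau r)\le\tfrac12e(r)+C\Big(\frac rR\Big)^{\beta/2}\big(M(r)+e(r)\big).
\]
Also $|(U)_{\tau r}-(U)_r|\le\tau^{-n/2}e(r)$, so
$M(\tau r)\le M(r)+\tau^{-n/2}e(r)$.

Fix $\delta\in(0,1)$ with $c_0\delta^\beta\le1/2$, and put
\[
  r_j:=\tau^j\delta R,\qquad e_j:=e(r_j),\qquad S_j:=M(r_j)+2\tau^{-n/2}e_j .
\]
The two preceding inequalities give
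\[
  e_{j+1}\le\tfrac12e_j+C\tau^{j\beta/2}S_j,\qquad
  S_{j+1}\le\big(1+C\tau^{j\beta/2}\big)S_j .
\]
The product of the factors on the right converges, so $S_j\le CS_0$ for all $j$.
Choose $\nu\in(0,1)$ with $\tau^\nu>\max\{1/2,\tau^{\beta/2}\}$. By induction,
$e_j\le C\tau^{j\nu}S_0$. If $r_{j+1}<r\le r_j$, then $e(r)\le\tau^{-n/2}e_j$ and,
by \eqref{Me}, $\fint_{B_r}\varphi(|Dw|)\,dx\le\tau^{-n}S_j^2$. Hence the left side
of \eqref{est} is at most $CS_0^2$.

Finally, \eqref{osc} and the choice of $\delta$ give
$1+\varphi(t)\le2(1+f_L(x,t))$ for $x\in B_{\delta R}$. Therefore
\[
  S_0^2\le C\fint_{B_{\delta R}}\big(1+\varphi(|Dw|)\big)dx
  \le C\big(1+R^{-n}\F_L(w,B_R)\big),
\]
and $R^{-n}=L^{p(y)}$.
\end{proof}

We can now lower the truncation level. Put $\vep_0:=2^{-q_0-1}/c_2$.

\begin{cor}\label{halving}
Let $L\ge4c_2$ and $s':=s-L^{-1/n}>0$. Let $w$ be an $L$-minimizer in
$B_s(x_0)\subset\Omega$ with $\F_L(w,B_s(x_0))\le\vep_0$. Then $|Dw|\le L/2$
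a.e.\ in $B_{s'}(x_0)$, and $w$ is an $(L/2)$-minimizer in $B_{s'}(x_0)$.
\end{cor}

\begin{proof}
Let $y\in B_{s'}(x_0)$ be a Lebesgue point of $Dw$. Since
$L^{-p(y)/n}\le L^{-1/n}$, Proposition \ref{freezing} applies at $y$. Using
Jensen's inequality and letting $r\to0$ in \eqref{est}, we find
\[
  f_L(y,|Dw(y)|)\le c_2+c_2\vep_0L^{p(y)}
  \le\frac L4+\frac12\Big(\frac L2\Big)^{p(y)}
  \le\Big(\frac L2\Big)^{p(y)}\le f_L\Big(y,\frac L2\Big).
\]
As $f_L(y,\cdot)$ is strictly increasing, $|Dw(y)|\le L/2$. Now $f_L'=f_{L/2}'$ for
$t\le L/2$, so \eqref{EL} holds in $B_{s'}(x_0)$ with $L/2$ in place of $L$.
\end{proof}

\section{Proof of the main theorem}

Let $u$ be a local minimizer of $\F$ and let $x_0\in\Omega$. Balls with no center
indicated are centered at $x_0$. Choose $\rho>0$ so small that
$B:=B_{3\rho}\Subset\Omega$ and $\F(u,B)\le\vep_0$. Since
$|Du|^{p_0}\le1+f(x,|Du|)$, we have $u\in W^{1,p_0}(B)$. For $k=1,2,\dots$, let
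$w_k\in u+W^{1,p_0}_0(B)$ be a $2^k$-minimizer in $B$. By Proposition
\ref{trunc}(i),
\begin{equation}\label{energy}
  \F_L(w_k,B)\le\F_{2^k}(w_k,B)\le\F_{2^k}(u,B)\le\F(u,B)\le\vep_0
  \quad\text{for }1\le L\le2^k .
\end{equation}
In {\bf Part 1} we show that a subsequence of $(w_k)$ converges to $u$. In
{\bf Part 2} we bound $Dw_k$ in $C^{0,\gamma}$ uniformly in $k$.

\medskip\noindent{\bf Part 1.}
By \eqref{energy} and Proposition \ref{trunc}(i), $(Dw_k)$ is bounded in
$L^{p_0}(B)$. So a subsequence of $(w_k)$ converges weakly to some
$w\in u+W^{1,p_0}_0(B)$. For fixed $L$, weak lower semicontinuity and
\eqref{energy} give $\F_L(w,B)\le\F(u,B)$. Letting $L\to\infty$, we obtain
$\F(w,B)\le\F(u,B)$ by monotone convergence.

Let $\psi:=(w-u)/2$ in $B$, extended by zero. Its support is compact in $\Omega$,
and $|D\psi|^{p(x)}$ is integrable. So is $|\psi|^{p(x)}$, by Sobolev's embedding
on finitely many balls so small that $\sup p\le\frac n{n-1}\inf p$ on each. Thus
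$\psi$ is admissible in Definition \ref{def-min}, and
\[
  \F(u,B)\le\F\Big(\frac{u+w}2,B\Big)\le\frac{\F(u,B)+\F(w,B)}2\le\F(u,B).
\]
Since $z\mapsto f(x,|z|)$ is strictly convex, $Dw=Du$ a.e.\ in $B$. Hence $w=u$.

\medskip\noindent{\bf Part 2.}
Choose an integer $\ell$ with
\[
  2^\ell\ge4c_2\qquad\text{and}\qquad\sum_{j\ge\ell}2^{-j/n}\le\rho ,
\]
and let $k>\ell$. Apply Corollary \ref{halving} to $w_k$ at the levels
$2^k,2^{k-1},\dots,2^{\ell+1}$ in succession. The energy hypothesis holds at every
step by \eqref{energy}, and the radius decreases by at most $\rho$ in total. With
$L:=2^\ell$, we conclude that
\begin{equation}\label{lip}
  w_k\text{ is an $L$-minimizer in }B_{2\rho},\qquad
  |Dw_k|\le L\quad\text{a.e.\ in }B_{2\rho}.
\end{equation}
From now on $L$ is fixed, and $C_L$ denotes constants depending only on the data
and on $L$.

Let $y\in B_\rho$, and let $V$ be associated with $\varphi=f_L(y,\cdot)$. We have
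$\varphi'(s)\ge\min\{1,s^{q_0-1}\}$, so $\varphi'(s)\ge(s/(2L))^{q_0+1}$ for
$0\le s\le2L$. With $Q:=q_0+2$, it follows from \eqref{V1} that
\[
  |z-\xi|^Q\le C_L|V(z)-V(\xi)|^2\qquad\text{whenever }|z|,|\xi|\le L .
\]
Since $L^{-p(y)/n}\le\rho$, Proposition \ref{freezing} applies to $w_k$ at $y$. For
$r\le\delta L^{-q_0/n}$, with $(\cdot)_r$ and $e$ taken on $B_r(y)$, we obtain from
Jensen's inequality, \eqref{lip}, \eqref{est} and \eqref{energy} that
\begin{align*}
  \fint_{B_r(y)}|Dw_k-(Dw_k)_r|^Qdx
  &\le C_L\fint_{B_r(y)}\fint_{B_r(y)}|V(Dw_k(x))-V(Dw_k(x'))|^2dx\,dx'\\
  &=2C_L\,e(V(Dw_k),r)^2\le C_L\,r^{2\nu}.
\end{align*}
By Campanato's characterization of H\"older continuity \cite[Theorem 2.9]{Gi} and
\eqref{lip}, the sequence $(Dw_k)_{k>\ell}$ is bounded in
$C^{0,\gamma}(B_{\rho/2})$, where $\gamma:=2\nu/Q$. By Part 1 and the
Arzel\`a--Ascoli theorem, $Du\in C^{0,\gamma}(B_{\rho/2})$. The point $x_0$ was
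arbitrary and $\gamma$ depends only on $n,N,p_0,q_0,\beta$, so Theorem \ref{main}
is proved. \qed

\begin{rem}
The function $m$ was taken smooth only to meet the hypotheses of Theorem
\ref{DSV}. A recent preprint of Ok \cite{Ok} removes the continuity assumption on
$\varphi''$ from that theorem. With his result one can simply take
$m_L(t)=\min\{t,L\}$.
\end{rem}

\end{document}
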